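\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\Pr{\mathbb{P}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\newcommand{\parag}[1]{\par\smallbreak{\bf\em #1}}

\title[Probability and complexity in random And/Or trees]{The probability and the complexity of Boolean functions in random plane and non-plane And/Or trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random And/Or tree on $n$ variables computes a random Boolean function. We show that the logarithm of the probability of obtaining a function~$f$ is determined, up to polylogarithmic factors, by the size~$L$ of the smallest formula for~$f$: the probability lies between $\exp(-CL\log 2n)$ and $C\exp(-cL/\log^6(1+L))$. This holds for plane and for non-plane trees, uniformly in $f$, in $n$ and in the size $N\ge L+3$ of the tree. The best previous upper bound, for plane trees, was of order $\exp(-cL/n^2)$. It follows that commutativity has little effect on these exponents, and that almost every formula for~$f$, however large, can be pruned to a nearly optimal one. The proofs rest on a switching lemma that cuts the tree at polylogarithmic height outside a few branches.
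\end{abstract}

\section*{\bf Introduction}

An \emph{And/Or tree}, or \emph{formula}, on $n$ variables is a rooted binary tree whose internal nodes carry a gate, $\wedge$ or $\vee$, and whose leaves carry one of the $2n$ literals. Its \emph{size} is its number of leaves. In the \emph{plane} model the two arguments of a gate are ordered. In the \emph{non-plane} model, formulae that differ only by commutativity are identified. Let $P_N(f)$ be the probability that a uniform formula of size~$N$ computes the function~$f$. Our subject is the relation between $P_N(f)$ and the \emph{complexity} $L=L(f)$, which is the least size of a formula for~$f$.

The question goes back to Lefmann and Savick\'y~\cite{LeSa97}. For plane trees, they proved that $P_N(f)$ has a limit as $N\to\infty$, which is at least $\exp(-O(L\log 2n))$ and at most of order $\exp(-cL/n^3)$. Chauvin, Flajolet, Gardy and Gittenberger~\cite{ChFlGaGi04} replaced $n^3$ by $n^2$; see also the survey~\cite{Gardy05}. As far as we know, this has remained the best upper bound valid for all functions. It gives no decay for a function of complexity $O(n^2)$, such as parity. Precise results concern a \emph{fixed} function, with $n\to\infty$. Kozik~\cite{Kozik08} showed that the limiting probability of a non-constant function is then of order $n^{-L-1}$, and Broutin and Mailler~\cite{BrMa18} treated more general tree shapes.

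Non-plane trees have symmetries, which complicate their analysis~\cite{Otter48}. Broutin and Flajolet~\cite{BrFl12} determined the laws of their height and diameter, and found those of plane trees, up to scale. They concluded by suggesting that commutativity should likewise have little influence on the complexity properties of random formulae. The geometric similarity is now well understood~\cite{HaMi12,MaMi11,PaSt18,Stufler19}, but scaling limits do not see the exponentially small probabilities at stake here. For a fixed function, the suggestion was confirmed by Genitrini, Gittenberger, Kraus and Mailler~\cite{GeGiKrMa15}.

We settle both questions up to polylogarithmic factors. In either model, for every function and every $N\ge L+3$,
\[
c\,\frac{L}{\log^6(1+L)}-C\ \le\ \log\frac1{P_N(f)}\ \le\ C\,L\log 2n ,
\]
with absolute constants (Theorem~\ref{thm:main}). This is an analogue, for formula size, of Levin's coding theorem for Kolmogorov complexity~\cite{LiVi08}. It follows from a structural statement (Theorem~\ref{thm:prune}), which says that a random formula rarely needs a large part of itself in order to accept a prescribed set of inputs. When $L$ grows subpolynomially in~$n$, we obtain $\log(1/P_N(f))\sim L\log n$ in both models (Theorem~\ref{thm:small}). Consequences are collected in~\S\ref{sec:concl}.

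The arguments of~\cite{ChFlGaGi04,LeSa97} simplify the formula without reference to~$f$ and bound the size of what remains. Such a bound must depend on~$n$, since the complexity of a very large random formula tends to infinity with~$n$. Our simplification is guided by~$f$. Its analysis borrows from Razborov's encoding proof~\cite{Razborov95} of H\aa stad's switching lemma~\cite{Hastad86}, and from the minimal fragment argument of Park and Pham~\cite{PaPh24}, which builds on~\cite{AlLoWuZh21}.

\section{\bf Formulae and generating functions}\label{sec:basics}

Throughout, $c$ and $C$ denote positive absolute constants, whose values may change from line to line. They do not depend on $n$, $N$, the function or the model.

\parag{Enumeration.}
Let $y(z)=\sum_N y_Nz^N$ count formulae by size. In the plane model and in the non-plane model, respectively,
\[
y(z)=2nz+2y(z)^2,\qquad\qquad y(z)=2nz+y(z)^2+y(z^2).
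\]
Let $\rho>0$ be the radius of convergence of the second series. On $(0,\rho)$ we have $2nz\le y-y^2\le\frac14$, so $\rho\le 1/(8n)$, and $y(z^2)$ is analytic beyond the disc $|z|\le\rho$. Solving the quadratic equation and applying Pringsheim's theorem~\cite{FlSe09} gives
\begin{equation}\label{eq:rho}
y(\rho)=\tfrac12,\qquad 8n\rho+4y(\rho^2)=1 .
\end{equation}

We treat the two models together by absorbing the symmetries into the leaves of a branching process. This is the Boltzmann sampler of~\cite{FlFuPi07}, read as in~\cite{PaSt18}.

\begin{definition}
In the plane model, an \emph{atom} $\alpha$ is a uniform literal. In the non-plane model, it is a uniform literal with probability $8n\rho$, and otherwise a \emph{twin} $g\circ g$, where each gate $\circ$ and each non-plane formula $g$ receive probability $2\rho^{2|g|}$. The \emph{branching formula} $G$ is an atom with probability~$\frac12$. Otherwise it is a uniform gate applied to two independent copies of~$G$.
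\end{definition}

The branching process is critical, so $G$ is almost surely finite. We write $u_N=\Pr(|G|=N)$, $\Pr_N=\Pr(\,\cdot\mid|G|=N)$ and $a(z)=\E z^{|\alpha|}$. The \emph{negation} of a formula is obtained by exchanging the two gates and negating every literal. It has the same size and computes the complementary function.

\begin{lemma}[Branching representation]\label{lem:branch}
In either model, the following hold.

$(i)$ Under $\Pr_N$, the formula $G$ is uniform among the formulae of size~$N$.

$(ii)$ The law of an atom is invariant under negation. An atom is a literal with probability $p\ge\frac34$, and
\[
\Pr(|\alpha|=2i)\le 2(8n)^{-i}\quad(i\ge1),\qquad a(z)\le 1+\tfrac32(z-1)\quad(1\le z\le\tfrac32).
\]

$(iii)$ For all $N\ge1$, we have $cN^{-3/2}\le u_N\le CN^{-3/2}$.
\end{lemma}

\begin{proof}
$(i)$ A plane formula of size $N$ has probability $4^{1-N}(4n)^{-N}$. A non-plane formula $F$ has probability $2\rho^{|F|}$, by induction on its size. Indeed, this is clear for a literal. For $g\circ h$ with $g\ne h$, the probability is $2\cdot\frac14\cdot2\rho^{|g|}\cdot2\rho^{|h|}$. For $g\circ g$, it is $\frac14(2\rho^{|g|})^2+\frac12\cdot2\rho^{2|g|}$.

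$(ii)$ The invariance is clear. In the non-plane model, $\Pr(|\alpha|=2i)=4y_i\rho^{2i}$ and $\sum_i y_i\rho^i=\frac12$. This probability is therefore at most $2\rho^i$, and its sum over $i$ is at most $2\rho\le\frac14$. Put
\[
b(z):=\frac{1-a(z)}{1-z}=1+\sum_{i\ge1}\Pr(|\alpha|=2i)\,(z+\cdots+z^{2i-1}).
\]
For $|z|\le\frac32$ and every $i$, we have $8^{-i}(|z|+\cdots+|z|^{2i-1})\le\frac3{16}$. Hence $|b(z)-1|\le\frac38$ on that disc, which gives the bound on~$a$. In the plane model, $b=1$.

$(iii)$ The series $U(z)=\sum_N u_Nz^N$ satisfies $2U=a+U^2$, so $U=1-\sqrt{1-z}\,\sqrt{b(z)}$. The coefficients of $\sqrt b$ are $O((2/3)^i)$, uniformly in~$n$. Convolution with those of $\sqrt{1-z}$ gives $u_N\sim\sqrt{b(1)}\,N^{-3/2}/(2\sqrt\pi)$, uniformly in~$n$. For bounded~$N$, the lower bound follows from $p\ge\frac34$.
\end{proof}

\parag{Pruning.}
A formula \emph{accepts} a set $A\subseteq\{0,1\}^n$ if it takes the value~$1$ at every point of~$A$. A \emph{pruning} of a formula is obtained by replacing some subformulae by the constant~$0$, and its size is the number of literals that remain. A pruning of $G$ is \emph{regular} if it never cuts inside a twin.

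Since the gates are monotone, pruning can only decrease the function. So if $F$ computes $f$, any pruning of $F$ that accepts $f^{-1}(1)$ also computes~$f$. If that pruning has size $s$, eliminating the constants shows that $L(f)\le\max\{s,2\}$.

\parag{Analysis.}
We estimate probabilities for the unconditioned formula~$G$. The next lemma transfers the estimates to any fixed size, provided the event depends only on an initial part of the tree.

\begin{lemma}[Transfer to a fixed size]\label{lem:transfer}
Let $\mathcal T$ be a $\sigma$-field, possibly involving auxiliary randomness. Let the event $B$ and the integers $m,Z\ge0$ be $\mathcal T$-measurable. Suppose that on $B$, conditionally on~$\mathcal T$, the size $|G|$ is the sum of $m$ and of $Z$ independent positive integers, each equal to any given $i$ with probability at most $Ku_i$, where $K\ge1$. Then, for all~$N$,
\[
\Pr_N(B)\le CK\,\E\bigl[(Z+1)^{5/2}(m+1)^{3/2}\,\mathbf 1_B\bigr].
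\]
\end{lemma}

\begin{proof}
We bound $\Pr(|G|=N\mid\mathcal T)/u_N$ on~$B$. If $Z=0$, it vanishes unless $m=N$, and it is then at most $Cm^{3/2}$. If $Z\ge1$, we need $m<N$, and one of the $Z$ summands must be at least $(N-m)/Z$. Conditioning on the other summands gives
\[
\Pr(|G|=N\mid\mathcal T)\le CKZ\bigl((N-m)/Z\bigr)^{-3/2}.
\]
We conclude by Lemma~\ref{lem:branch}$(iii)$ and the inequality $N\le(m+1)(N-m)$.
\end{proof}

\parag{Strategy and overview of the results.}
Our main result is the following.

\begin{theorem}[Probability and complexity]\label{thm:main}
In either model, for all $n,N\ge1$ and every function $f$ of $n$ variables, with $L=L(f)$,
\[
P_N(f)\le C\exp\left(-\frac{c\,L}{\min\{n,\ \log^6(1+L)\}}\right).
\]
If $N\ge L+3$, then $P_N(f)\ge c\,(22n)^{-L-2}$.
\end{theorem}

The bounds are uniform in $N$, so they also hold for the limiting distributions of~\cite{ChFlGaGi04,GeGiKrMa15,LeSa97}. The lower bound is routine. The substance of the upper bound is a statement in which the number of variables plays no part.

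\begin{theorem}[Pruning]\label{thm:prune}
In either model, let $F$ be a uniform formula of size~$N$. For every set $A\subseteq\{0,1\}^n$ and every $s\ge2$,
\[
\Pr\bigl(F\text{ accepts }A,\text{ but no pruning of size at most }s\text{ does}\bigr)\le C\exp\left(-\frac{c\,s}{\log^6 s}\right).
\]
\end{theorem}

To prove it, we decompose $G$ in Section~\ref{sec:chains} into \emph{chains}, which are long branches bordered by small subformulae. In Section~\ref{sec:cores} we grow a \emph{core} of chains that are kept whole. The chains adjacent to the core are cut at polylogarithmic height, and the core is enlarged for as long as some point of $A$ is lost. The main estimate, in Section~\ref{sec:main}, shows that the size of the core has an exponential tail. Theorem~\ref{thm:prune} is deduced in Section~\ref{sec:prob}.

Section~\ref{sec:ends} deals with the two ends of the complexity range. At the upper end, it supplies the term $n$ in Theorem~\ref{thm:main}. At the lower end, it derives from Theorem~\ref{thm:prune} a sharper estimate.

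\begin{theorem}[Functions of small complexity]\label{thm:small}
In either model, if $f$ is not constant and $L=L(f)\le c\,n/\log^7(2n)$, then $P_N(f)\le C\,(128L/n)^L$ for all~$N$.
\end{theorem}

\section{\bf Decomposition into chains}\label{sec:chains}

We use the classical decomposition of a branching process into a backbone and subcritical bushes. Fix $\eps\in(0,1)$ and mark each atom of $G$ independently with probability~$\eps^2$. Call $G$ \emph{heavy} if it has a marked atom, and \emph{light} otherwise. The probability $q$ of being heavy satisfies $2q=\eps^2+1-(1-q)^2$, so $q=\eps$. Conditioning at the root gives the following descriptions, in which gates are uniform and subformulae are independent.
\begin{itemize}
\item A light formula is an atom with probability $(1+\eps)/2$. Otherwise it is a gate applied to two light formulae.
\item A heavy formula is an atom with probability $\eps/2$, a gate applied to two heavy formulae with probability $\eps/2$, and a gate applied to one light and one heavy formula with probability $1-\eps$.
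\end{itemize}
The law of a light formula is invariant under negation.

The order of the arguments of a gate affects neither the function, nor the size, nor the prunings, so we disregard it here. Iterating the last case then yields an explicit construction of a heavy formula. To every binary word~$u$ attach the following data, all independent:
\begin{itemize}
\item a \emph{length} $\lambda_u$, with $\Pr(\lambda_u=\ell)=\eps(1-\eps)^\ell$ for $\ell\ge0$;
\item for each \emph{level} $\ell\ge1$, a uniform gate $\circ_{u,\ell}$, a light formula $\beta'_{u,\ell}$ and a fair \emph{sign} $\sigma_{u,\ell}$;
\item an atom $\alpha_u$, a uniform gate $\circ_u$, and a fair coin deciding whether $u$ is \emph{terminal}.
\end{itemize}
Let $\beta_{u,\ell}$ be $\beta'_{u,\ell}$ or its negation, according to the sign $\sigma_{u,\ell}$. Put
\[
G_u=\beta_{u,1}\circ_{u,1}\bigl(\beta_{u,2}\circ_{u,2}(\cdots(\beta_{u,\lambda_u}\circ_{u,\lambda_u}T_u)\cdots)\bigr),
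\]
where $T_u=\alpha_u$ if $u$ is terminal, and $T_u=G_{u0}\circ_uG_{u1}$ otherwise. The formula attached to the empty word is distributed as $G$ conditioned to be heavy.

The \emph{chains} of this formula are the words with no terminal proper prefix. They form a critical binary Galton--Watson tree. The \emph{weight} of a word is
\[
s_u=|\alpha_u|+\sum_{\ell\le\lambda_u}|\beta_{u,\ell}| .
\]
The weights are independent of one another and of the tree of chains.

\begin{lemma}[Weights]\label{lem:weights}
For a light formula $\beta$ and any word $u$,
\[
\E\exp(\eps^2|\beta|/25)\le2,\qquad \E\exp(\eps^2s_u/25)\le2 .
\]
\end{lemma}

\begin{proof}
Take $z=1+\eps^2/24$. Then $z\ge e^{\eps^2/25}$, and $a(z)\le1+\eps^2/16$ by Lemma~\ref{lem:branch}. The quantity $V=\E z^{|\beta|}$ is the limit of the iterates, starting from~$0$, of the increasing map
\[
v\mapsto\tfrac12(1+\eps)a(z)+\tfrac12(1-\eps)v^2 .
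\]
The image of $1+\eps/4$ is at most $1+\eps/4+\eps^2(\frac1{16}-\frac14+\frac1{32})$. Hence $V\le1+\eps/4$, and
\[
\E z^{s_u}=\frac{\eps\,a(z)}{1-(1-\eps)V}\le\frac43\,a(z)\le2 .\qedhere
\]
\end{proof}

\section{\bf Cores and clauses}\label{sec:cores}

In this section and the next, $G$ is heavy, and the set $A$ and an integer $M\ge1$ are fixed. We take
\begin{equation}\label{eq:param}
J=\lfloor\log_2M\rfloor+1,\qquad \Delta=100J^2,\qquad D=J\Delta,\qquad \eps=\frac1{64D}.
\end{equation}
For $0\le j<J$, \emph{window} $j$ consists of the levels $j\Delta<\ell\le(j+1)\Delta$. A word $u$ is \emph{short} if $\lambda_u<D$, and \emph{long} otherwise. It is short with probability at most $\eps D=\frac1{64}$.

\parag{Following a point down a chain.}
Let $x\in\{0,1\}^n$. Level $\ell$ of $u$ \emph{stops} $x$ if its gate is $\vee$ and $\beta_{u,\ell}(x)=1$, or if its gate is $\wedge$ and $\beta_{u,\ell}(x)=0$. For a given point and level, exactly one of the two values of the sign stops the point.

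Let $e_u(x)$ be the first level $\ell\le D$ of $u$ that stops $x$, with $e_u(x)=\infty$ if there is none. A long chain $u$ \emph{accepts} $x$ if $e_u(x)$ is an $\vee$-level, and \emph{rejects} $x$ if $e_u(x)$ is an $\wedge$-level. In these cases $G_u(x)$ equals $1$ and $0$, respectively.

For a prefix-closed set $S$ of chains, let $\partial S$ be the set of chains outside $S$ whose parent is in~$S$. By convention, $\partial\emptyset$ consists of the root chain. We always have $|\partial S|\le|S|+1$.

\begin{definition}
A \emph{core} is a prefix-closed set $S$ of chains such that every chain of $\partial S$ is long. The pruning $G^S$ is obtained by replacing everything below level $D$ by~$0$, in each chain of $\partial S$.

A \emph{clause} of $S$ is a pair $(x,Q)$, with $x\in A$ and $Q\subseteq\partial S$, such that $G$ evaluates to $0$ at $x$ when $G_u$ is replaced by $0$ for $u\in Q$ and by $1$ for $u\in\partial S\setminus Q$. The clause is \emph{open} if no chain of $Q$ accepts~$x$. It is \emph{violated} if every chain of $Q$ rejects~$x$.
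\end{definition}

The set of clauses depends only on the data of the chains in~$S$. When $S$ has an open clause, we define, for $0\le j\le J$,
\[
\nu_j(x,Q)=\#\{u\in Q:\ e_u(x)>j\Delta\},\qquad w_j=\min\{\nu_j(x,Q):\ (x,Q)\text{ open}\}.
\]

\begin{lemma}[Three alternatives]\label{lem:core}
Let $S$ be a core with $|S|<M$.

$(i)$ If $S$ has no open clause, then $G^S$ accepts $A$. It is a regular pruning, of size at most $\sum_{u\in S\cup\partial S}s_u$.

$(ii)$ If $S$ has a violated clause, then $G$ does not accept~$A$.

$(iii)$ In the remaining case, there is an index $j<J$ with $1\le w_j\le2w_{j+1}$.
\end{lemma}

\begin{proof}
In $G^S$, a chain of $\partial S$ has value $1$ at $x$ exactly when it accepts~$x$. If $x\in A$ and $G^S(x)=0$, the chains of $\partial S$ that do not accept $x$ therefore form an open clause with~$x$. This proves~$(i)$. Part $(ii)$ follows from the monotonicity of the gates.

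In the remaining case, every open clause $(x,Q)$ contains a chain with $e_u(x)=\infty$. Thus $1\le w_J\le\cdots\le w_0\le|\partial S|\le M<2^J$, and the ratios $w_j/w_{j+1}$ cannot all exceed~$2$.
\end{proof}

\parag{The exploration.}
Fix once and for all an order on words and an order on pairs $(x,Q)$. Start from $S=\emptyset$. As long as $|S|<M$, apply the first of the following rules that is applicable.
\begin{enumerate}
\item If $\partial S$ contains a short chain, add the first one to~$S$.\item If the core $S$ has no open clause, or has a violated clause, \emph{halt}.
\item Perform a \emph{round}. Take the least $j$ with $w_j\le2w_{j+1}$, and the first open clause $(x,Q)$ with $\nu_j(x,Q)=w_j$. Add to $S$ the non-empty set
\[
R=\{u\in Q:\ e_u(x)>j\Delta\}.
\]
\end{enumerate}
If the exploration does not halt, it ends with $|S|\ge M$, and we say that it \emph{overflows}. The last step adds at most $M$ chains, so the final set then has fewer than $2M$ elements. The whole procedure depends only on the data of the words of length less than~$2M$.

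\section{\bf Main estimate}\label{sec:main}

\begin{proposition}[Overflow is rare]\label{prop:main}
For every set $A$, the exploration overflows with probability at most~$2^{-M}$.
\end{proposition}

A \emph{fixed} point is very unlikely to cross a whole window of a chain. But the point used in a round is chosen after the signs have been seen, among as many as $2^n$ candidates. We therefore replace it by a surrogate, which can be found without looking at the signs of the $\wedge$-levels that it has to cross. Minimality will force the surrogate to cross the window in many chains all the same.

\begin{proof}
$(i)$ \emph{Surrogates.} Consider an outcome that overflows, and let $W$ be the final set. Number the rounds $r=1,2,\ldots$; there are at most $M$ of them. Denote by $S_r$ the core at the start of round $r$, and by $j_r$, $(x_r,Q_r)$ and $R_r$ the objects chosen in that round. For $u\in R_r$, record the \emph{hint}
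\[
h_u=e_u(x_r)\in\{1,\ldots,D,\infty\}.
\]
Put $t=\sum_r|R_r|$. There is an index $j$ such that the rounds with $j_r=j$ contribute at least $t/J$ to this sum. Fix such a $j$, and call these rounds \emph{selected}.

For a selected round $r$, say that a clause $(x,Q)$ of $S_r$ is \emph{compatible} if it satisfies two conditions:
\begin{itemize}
\item[(a)] every $u\in Q\setminus R_r$ rejects $x$ at a level at most $j\Delta$;
\item[(b)] for every $u\in R_r$, no $\vee$-level $\ell\le\min\{h_u,D\}$ of $u$ stops $x$; and if $h_u<\infty$, then level $h_u$ of $u$ is an $\wedge$-level that stops~$x$.
\end{itemize}
The clause $(x_r,Q_r)$ is compatible. Let $(x'_r,Q'_r)$ be the first compatible clause.

Conditions (a) and (b) prevent every chain of $Q'_r$ from accepting $x'_r$, so this clause is open. By the definition of $w_{j+1}$ for the core $S_r$, and by the choice of~$j_r$,
\[
\nu_{j+1}(x'_r,Q'_r)\ \ge\ w_{j+1}\ \ge\ \tfrac12w_j\ =\ \tfrac12|R_r| .
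\]
By (a), the chains counted on the left belong to $R_r$. They thus form a set $R'_r\subseteq R_r$, with $|R'_r|\ge\frac12|R_r|$, such that
\begin{equation}\label{eq:cross}
\text{no level }\ell\le(j+1)\Delta\text{ of a chain of }R'_r\text{ stops }x'_r .
\end{equation}
By (b), it follows that $h_u>(j+1)\Delta$ for $u\in R'_r$. Moreover,
\begin{equation}\label{eq:tprime}
t':=\sum_{r\text{ selected}}|R'_r|\ \ge\ \frac t{2J}.
\end{equation}

\smallskip
$(ii)$ \emph{Scenarios.} The \emph{scenario} of the outcome consists of $j$, the set $W$, the subset $\bigcup_rR_r$ of $W$, and three items for each chain of this subset. These are the number of its round, its hint, and a three-valued flag telling whether the round is selected and, if so, whether the chain lies in $R'_r$. The points $x_r$ are \emph{not} recorded.

The scenario determines the cores. Indeed, Rule~(1) takes priority over rounds. So $S_r$ is the set of those $u\in W$ that have no prefix, $u$ included, in $\bigcup_{r'\ge r}R_{r'}$.

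There are at most $4^m$ prefix-closed sets of $m$ words. The number of scenarios with $|W|=m$ and a given value of $t$ is therefore at most
\begin{equation}\label{eq:count}
J\,4^m\binom mt\bigl(3M(D+1)\bigr)^t .
\end{equation}

\smallskip
$(iii)$ \emph{Probability of a scenario.} Fix a scenario that arises from some outcome. From now on $j$, $W$, $S_r$, $R_r$, $R'_r$ and the hints are deterministic.

For an arbitrary outcome and a selected $r$, define $x'_r$ as the point of the first compatible clause of $S_r$, provided that $S_r$ is a core with $R_r\subseteq\partial S_r$ and that such a clause exists. Otherwise put $x'_r=(0,\ldots,0)$. Let $E_r$ be the event that no $\wedge$-level in window $j$ of a word of $R'_r$ stops $x'_r$. By~\eqref{eq:cross}, if the scenario occurs then all the $E_r$ hold. In addition, the $m-t$ words of $W\setminus\bigcup_rR_r$ are short.

Call a sign \emph{hidden} if it belongs to an $\wedge$-level in window~$j$ of some word. Let $\mathcal G$ be generated by all the other data, which include all gates and lengths. Given $\mathcal G$, the hidden signs are independent and fair. For a selected round~$r$, let $\mathcal F_r$ be generated by
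\begin{itemize}
\item the $\sigma$-field $\mathcal G$,
\item the hidden signs of the words of $S_r$,
\item the signs $\sigma_{u,h_u}$, for those $u\in R_r$ with $h_u\le(j+1)\Delta$.
\end{itemize}
The point $x'_r$ is $\mathcal F_r$-measurable. Indeed, whether $S_r$ is a core, and what its boundary is, can be read from~$\mathcal G$. Its clauses depend only on the chains in $S_r$. Condition~(a) involves only levels $\ell\le j\Delta$. Condition~(b) involves only $\vee$-levels and the levels~$h_u$.

On the other hand, $R'_r$ is disjoint from $S_r$, and its words have $h_u>(j+1)\Delta$. Their hidden signs are therefore still independent and fair given $\mathcal F_r$. Writing $k_u$ for the number of $\wedge$-levels of $u$ in window $j$, we get
\[
\Pr(E_r\mid\mathcal F_r)=\prod_{u\in R'_r}2^{-k_u}.
\]
The right side is $\mathcal G$-measurable. If $r<r'$ are both selected, then $S_r\cup R_r\subseteq S_{r'}$, so that $\mathcal F_r\subseteq\mathcal F_{r'}$ and $E_r\in\mathcal F_{r'}$. By successive conditioning,
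\[
\Pr\Bigl(\bigcap_{r\text{ selected}}E_r\Bigm|\mathcal G\Bigr)=\prod_{r\text{ selected}}\ \prod_{u\in R'_r}2^{-k_u}.
\]
The $k_u$ are independent binomial variables, with $\E\,2^{-k_u}=(3/4)^\Delta$, and they are independent of the lengths. In view of~\eqref{eq:param} and~\eqref{eq:tprime}, the scenario has probability at most
\begin{equation}\label{eq:scen}
64^{-(m-t)}\,(3/4)^{\Delta t'}\ \le\ 64^{-(m-t)}\,(3/4)^{50Jt}.
\end{equation}

\smallskip
$(iv)$ \emph{Summation.} Since $(3/4)^{50}<10^{-6}$, we have
\[
3M(D+1)\,(3/4)^{50J}\le3\cdot2^J\cdot101J^3\cdot10^{-6J}\le\tfrac1{64}.
\]
Multiply~\eqref{eq:count} by~\eqref{eq:scen} and sum over $t$ and $m$. The probability of overflow is at most
\[
J\sum_{m\ge M}4^m\Bigl(\frac1{64}+\frac1{64}\Bigr)^m\le2J\,8^{-M}\le2^{-M}.\qedhere
\]
\end{proof}

\section{\bf Probability estimates}\label{sec:prob}

It remains to control the weight of the core and to condition on the size.

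\begin{proof}[Proof of Theorem~\ref{thm:prune}]
We prove the statement for $G$ under $\Pr_N$, and for \emph{regular} prunings. By Lemma~\ref{lem:branch}$(i)$ this suffices. Keep the parameters~\eqref{eq:param}, and set
\[
s(M):=125M/\eps^2\le CM\log^6(2M).
\]

\smallskip
$(i)$ \emph{The unconditioned formula.} Let $B$ be the event that one of the following happens:
\begin{itemize}
\item $G$ is light and $|G|>s(M)$;
\item $G$ is heavy and the exploration overflows;
\item $G$ is heavy and some prefix-closed set of $2M$ words has total weight more than $s(M)$.
\end{itemize}
Suppose that $B$ fails and that $G$ accepts $A$. If $G$ is light, it is its own pruning, of size at most $s(M)$. If $G$ is heavy, the exploration halts at a core $S$ with $|S|<M$. By Lemma~\ref{lem:core}$(ii)$ this core has no violated clause, so it has no open clause. Since $|S\cup\partial S|<2M$, Lemma~\ref{lem:core}$(i)$ provides a regular pruning of size at most $s(M)$ that accepts~$A$.

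We now apply Lemma~\ref{lem:weights} and Markov's inequality. Given that $G$ is light, the first event has probability at most $2e^{-5M}$. Given that $G$ is heavy, the third has probability at most $4^{2M}2^{2M}e^{-5M}\le2^{-M}$. With Proposition~\ref{prop:main}, this gives $\Pr(B)\le2^{1-M}$.

\smallskip
$(ii)$ \emph{Conditioning on the size.} Let $\mathcal T$ record whether $G$ is light, the whole of $G$ if it is, and the data of all words of length less than $2M$ if it is not. Then $B\in\mathcal T$. Let $m$ be the number of leaves of $G$ thus revealed, and let $Z$ be the number of chains of length exactly $2M$ as words (with $Z=0$ if $G$ is light). The rest of $G$ consists of $Z$ independent heavy formulae. So Lemma~\ref{lem:transfer} applies with $K=1/\eps$, and the Cauchy--Schwarz inequality gives
\[
\Pr_N(B)\le\frac C\eps\,\Pr(B)^{1/2}\;\E\bigl[(Z+1)^5(m+1)^3\bigr]^{1/2}.
\]
Let $Y$ be the number of chains in generations $0$ to $2M$, with $Y=1$ if $G$ is light. Then $Z\le Y$, and Lemma~\ref{lem:weights} bounds the last expectation by $C\eps^{-6}\,\E Y^8$. The eighth moment of the $g$th generation of a critical binary Galton--Watson tree is $O((1+g)^7)$, so $\E Y^8\le CM^C$. Hence
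\[
\Pr_N(B)\le CM^C2^{-M/2}\le Ce^{-M/4}.
\]
Given $s\ge s(1)$, take the largest $M$ with $s(M)\le s$; it satisfies $M\ge cs/\log^6s$. Smaller values of $s$ are covered by the constant~$C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for the term $n$]
We may assume $L\ge3$ for the upper bound. A formula that computes $f$ accepts $A=f^{-1}(1)$, and none of its prunings of size at most $L-1$ does. Theorem~\ref{thm:prune} gives
\begin{equation}\label{eq:polylog}
P_N(f)\le C\exp\bigl(-cL/\log^6(1+L)\bigr).
\end{equation}

For the lower bound, let $F_0$ be a formula of size $L$ for $f$. Let $v$ be a variable. Every formula
\begin{equation}\label{eq:pad}
F_0\vee\bigl((v\wedge\bar v)\wedge H\bigr),\qquad|H|=N-L-2,
\end{equation}
computes $f$. Outside $H$ there are $L+2$ prescribed gates, each produced by the branching process with probability $\frac14$. There are also $L+2$ prescribed literals, each produced with probability at least $3/(16n)$. Thus
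\[
P_N(f)\ge\Bigl(\frac3{64n}\Bigr)^{L+2}\,\frac{u_{N-L-2}}{u_N}\ge c\,(22n)^{-L-2}.\qedhere
\]
\end{proof}

\section{\bf Functions of very large and of small complexity}\label{sec:ends}

\parag{Very large complexity.}
The complexity can be exponential in $n$, and then $\log^6(1+L)$ exceeds~$n$. In that range we return to simplification by fixed variables, as in~\cite{ChFlGaGi04,LeSa97}, and analyse it more tightly. Write $L(G)$ for the complexity of the function computed by~$G$.

\begin{proposition}[Tail of the complexity]\label{prop:tail}
For all $N$ and all $s\ge2$, we have $\Pr_N(L(G)>s)\le Cn^4e^{-cs/n}$.
\end{proposition}

\begin{proof}
$(i)$ \emph{The simplification.} If $G$ is an atom, reveal it and stop. Otherwise explore $G$ from the root, carrying a partial assignment $\tau$ of the variables, which is initially empty. At a gate, find out which arguments are atoms, and reveal these atoms. If both are atoms, stop there. If neither is, treat both recursively with the same~$\tau$. If there is one atom $\alpha$ and one other argument $G'$, there are three cases.
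\begin{itemize}
\item If $\alpha$ is a literal to which $\tau$ gives the absorbing value of the gate ($0$ for $\wedge$, $1$ for $\vee$), replace the gate by that constant and leave $G'$ unexplored.
\item If $\alpha$ is a literal whose variable is not assigned, extend $\tau$ by giving $\alpha$ the non-absorbing value, and treat $G'$.
\item In any other case, treat $G'$ with the same $\tau$.
\end{itemize}
By induction, each simplified subformula agrees with the original one at all points that extend its assignment. So $L(G)\le\max\{m,2\}$, where $m$ is the total size of the revealed atoms.

\smallskip
$(ii)$ \emph{An exponential moment.} Put $\kappa=\frac1{20}$, $H=\lceil\sqrt n\,\rceil$, $z=1+\kappa^2/(2n)$, and
\[
\delta_h=\frac\kappa{\sqrt n}\max\Bigl\{1,\,2-\frac hH\Bigr\}.
\]
Write $a(z)=1+\eta$, so that $\eta\le\kappa^2/n$. We claim that, starting at a gate with $h$ assigned variables, the expectation of $z$ raised to the revealed size is at most $1+\delta_h$. By induction on a depth cut-off and monotone convergence, it suffices to check that one step of the exploration preserves this bound.

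Given that exactly one argument is an atom, the first case above has probability $ph/(2n)$ and the second has probability $p(1-h/n)$. One step therefore yields at most
\[
\Bigl(\frac{a(z)+1+\delta_h}2\Bigr)^2-\frac{pz}2\Bigl[\frac h{2n}\,\delta_h+\Bigl(1-\frac hn\Bigr)(\delta_h-\delta_{h+1})\Bigr].
\]
The square equals $1+\delta_h+\eta+\frac14(\eta+\delta_h)^2$, which is at most $1+\delta_h+13\kappa^2/(4n)$. The bracket is at least $\kappa/(2n)$. For $h\ge H$, this follows from its first term. For $h<H$, it follows from $\delta_h\ge\kappa/n$ and $\delta_h-\delta_{h+1}\ge\kappa/(2n)$. Since $p\ge\frac34$ and $13\kappa^2/4\le3\kappa/16$, the claim holds. In particular $\E z^m\le2$.

\smallskip
$(iii)$ \emph{Conditioning on the size.} There are $Z\le m$ unexplored subformulae. Given the exploration, they are independent copies of $G$ conditioned not to be an atom. Lemma~\ref{lem:transfer}, with $K=2$, gives
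\[
\Pr_N(m>s)\le C\,\E\bigl[(m+1)^4\,\mathbf 1_{m>s}\bigr]\le Cn^4e^{-cs/n}.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
If $n\ge\log^6(1+L)$, the upper bound is~\eqref{eq:polylog}. Otherwise, apply Proposition~\ref{prop:tail} with $s=L-1$. The factor $n^4\le\log^{24}(1+L)$ is absorbed by halving~$c$, because $L/n\ge L/\log^6(1+L)$.
\end{proof}

\parag{Small complexity.}
When $L$ is well below $n$, Theorem~\ref{thm:prune} reduces the problem to prunings with fewer leaves than there are variables. In such a pruning, both a relevant variable and a repeated variable are costly. A similar count underlies~\cite{Kozik08}.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Put $s=2^{-16}n$. If the constant in the hypothesis is small enough, then $s\ge2L$, and the bound of Theorem~\ref{thm:prune} is at most $Cn^{-L}$. Since that theorem was proved for regular prunings, it suffices to bound the probability that $G$ has a regular pruning of size at most $s$ that computes~$f$.

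\smallskip
$(i)$ \emph{Minimal patterns.} Among such prunings, take one with the fewest atoms, and propagate its zeros upwards as far as possible. Since $f$ is not constant, the result is an initial part of the branching tree in which every \emph{hole} (a pruned node) is an argument of an $\vee$-gate whose other argument is not a hole. Say that it has $Z$ holes and $k$ atoms, of total size $m\le s$.

Call a variable \emph{essential} if $f$ depends on it; there are at most $L$ such variables. Let $e$ be the number of literal atoms with an essential variable, plus half the total size of the twins. If we fix the inessential variables and replace each twin $g\circ g$ by $g$, we obtain a formula for $f$ with at most $e$ leaves. Hence $e\ge L$.

List the twins first, and then the literal atoms from left to right. Let $r$ count the literal atoms whose variable is inessential and occurs in an earlier atom. The variable of an inessential literal atom must occur in some other atom. Otherwise, replacing this atom by $0$ would leave the function unchanged, against minimality. So at least half of the inessential literal atoms are counted by~$r$, and $e+2r\ge k$.

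\smallskip
$(ii)$ \emph{The atoms.} Put $\theta=L/n$ and $\zeta=s/n$, so that $\theta\le\zeta\le1$. When $e\ge L$ and $e+2r\ge k$, we have
\[
\theta^e\zeta^r\le\theta^L\zeta^{e-L+r}\le\theta^L\zeta^{(k-L)_+/2}.
\]
Now consider $k$ independent atoms. First expose which of them are twins, and the twins themselves; this determines~$m$. Then expose the literals one by one. If $m\le s$, each literal is essential with conditional probability at most $\theta$, and is counted by $r$ with conditional probability at most~$\zeta$. By Lemma~\ref{lem:branch}$(ii)$,
\[
\E\bigl[2^m\theta^{-e}\zeta^{-r}\mathbf 1_{m\le s}\bigr]\le\Bigl(2\cdot3+\sum_{i\ge1}2(8n)^{-i}\,4^i\,n^i\Bigr)^k=8^k .
\]
Consequently,
\begin{equation}\label{eq:atoms}
\E\bigl[2^m\,\mathbf 1_{\{m\le s,\ e\ge L,\ e+2r\ge k\}}\bigr]\le8^k\,\theta^L\zeta^{(k-L)_+/2}.
\end{equation}

\smallskip
$(iii)$ \emph{The shapes.} A \emph{shape} specifies the gates of a pattern and the positions of its atoms and holes. Give it as weight the probability that the branching tree begins with it, multiplied by $(3/2)^Z$. This amounts to a factor $\frac14$ per gate, $\frac12$ per atom and $\frac32$ per hole. The generating function of the weighted shapes, counted by atoms, satisfies $\Phi(w)=\frac12w+\frac12\Phi(w)^2+\frac34\Phi(w)$. Thus $\Phi=2w+2\Phi^2$, and $[w^k]\Phi\le16^k$.

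For a fixed shape, the holes contain independent copies of $G$. Apply Lemma~\ref{lem:transfer} to each shape, with $K=1$, and use $(Z+1)^{5/2}(m+1)^{3/2}\le C(3/2)^Z2^m$. With~\eqref{eq:atoms} and $\sqrt\zeta=2^{-8}$, we obtain
\[
P_N(f)\le Cn^{-L}+C\,\theta^L\sum_{k\ge1}128^k\,2^{-8(k-L)_+}\le C\,(128L/n)^L.\qedhere
\]
\end{proof}

\section{\bf Conclusion}\label{sec:concl}

We close with two corollaries and some comments. Put $\Lambda=L\log2n$. Up to a constant factor, this is the number of bits in the natural encoding of an optimal formula for~$f$. The first corollary gives a quantitative form to the suggestion made in~\cite{BrFl12}.

\begin{corollary}[Effect of commutativity]\label{cor:comm}
Let $f$ be non-constant and $N\ge L+3$. In the plane and in the non-plane model alike,
\[
c\,\frac\Lambda{\log^7(1+L)}-C\ \le\ \log\frac1{P_N(f)}\ \le\ C\Lambda .
\]
If $L\to\infty$ with $L=n^{o(1)}$, then $\log(1/P_N(f))\sim L\log n$ in both models.
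\end{corollary}

\begin{proof}
The upper bound comes from Theorem~\ref{thm:main}. If $n$ is large and $L\le\sqrt n$, the lower bound comes from Theorem~\ref{thm:small}. In all other cases $\log2n\le C\log(1+L)$, and it comes from~\eqref{eq:polylog}. For the last assertion, compare Theorem~\ref{thm:small} with the lower bound on $P_N(f)$ in Theorem~\ref{thm:main}.
\end{proof}

The second corollary says that nearly optimal formulae can be found inside almost all formulae.

\begin{corollary}[Typical formulae for a given function]\label{cor:typical}
Let $f$ be any function and $N\ge L+3$. In either model, draw a formula uniformly among those of size $N$ that compute~$f$. With probability at least $1-e^{-\Lambda}$, it has a pruning of size at most $C\Lambda\log^6(2+\Lambda)$ that computes~$f$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:prune} with $A=f^{-1}(1)$, and divide by $P_N(f)\ge e^{-C\Lambda}$.
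\end{proof}

Figure~\ref{fig:compare} compares the new estimates with the earlier one. The line for parity uses the classical fact that its complexity is of order $n^2$, the lower bound being due to Khrapchenko~\cite{Khrapchenko71}.

\begin{figure}[htb]
\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
\hline\hline
& \emph{lower bound of}~\cite{ChFlGaGi04} & \emph{new lower bound} & \emph{upper bound}\\
\hline\hline
$L\le\sqrt n$ & none & $L\log n$ & $L\log n$\\
parity & none & $n^2/\log^6n$ & $n^2\log n$\\
$L\asymp n^a$, $a>2$ & $n^{a-2}$ & $n^a/\log^6n$ & $n^a\log n$\\
any $L$ & $L/n^2$ & $L/\min\{n,\log^6L\}$ & $L\log n$\\
\hline
\end{tabular}
\end{center}
\caption{\label{fig:compare}Orders of growth of the bounds on $\log(1/P_N(f))$, for non-constant~$f$ and large $n$ and~$L$. The first column concerns plane trees as $N\to\infty$. The other two hold in both models for all $N\ge L+3$.}
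\end{figure}

The exponents in Theorem~\ref{thm:main} are best possible up to the power of $\log L$. Corollary~\ref{cor:comm} shows that the factor $\log n$ in the lower bound on $P_N(f)$ is needed. For the upper bound, consider the disjunction of the $n$ variables, which has $L=n$. The $n!$ orderings of the leaves of $F_0$ in~\eqref{eq:pad} are disjoint events for the branching process. So, for $N\ge n+3$, this function has probability at least $c\,n!\,(22n)^{-n-2}\ge e^{-CL}$.

We have not been able to remove the factor $\log^6(1+L)$ altogether. Whether $P_N(f)\le Ce^{-cL(f)}$ holds for every function remains open.

\end{document}
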